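\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\TIME}{\mathsf{DTIME}}
\newcommand{\BPP}{\mathsf{BPP}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}

\title[Polynomial time randomness and permutations]{Non-closure of
polynomial time randomness under permutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bit sequence is polynomial time random if every polynomial time
betting strategy has bounded capital along it. Nies and Stephan showed
that if $\BPP$ contains a superpolynomial deterministic time class,
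then some polynomial time random sequence in $\TIME(2^{3n})$ loses its
randomness under a permutation that is polynomial time computable in
both directions. We give a short, self-contained proof of their
theorem. The sequence is the non-ascending path of a single martingale,
and the permutation is a product of disjoint transpositions.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
One expects a random bit sequence $Z$ to stay random when its bits are
rearranged by a simple rule. For a permutation $S$ of $\nat$, write
$Z \circ S$ for the sequence $n \mapsto Z(S(n))$. If $Z$ is recursively
random and $S$ is computable, then $Z \circ S$ is indeed recursively
random; see Nies \cite[Thm.\ 7.6.24]{Nies:book}. Polynomial time
randomness is the corresponding notion for polynomial time betting
strategies. It goes back to Schnorr \cite{Schnorr}; for background see
Wang \cite{Wang} and Ambos-Spies and Mayordomo \cite{AM}.

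Nies and Stephan \cite{NS} asked whether polynomial time randomness is
preserved when $S$ and $S^{-1}$ are polynomial time computable on unary
inputs. They found that the answer is tied to open problems in
complexity theory.
\begin{itemize}
\item It is not preserved if $\BPP$ contains a superpolynomial
deterministic time class (Theorem 3.2 in the arXiv version of
\cite{NS}).
\item It is preserved if $\P = \PSPACE$. This follows from a closure
theorem for polynomial space randomness, obtained by adapting a short
argument of Buhrman, van Melkebeek, Regan, Sivakumar and Strauss
\cite{Buhrman}.
\end{itemize}
Our subject is the first result, which we prove in full as
Theorem~\ref{thm:main}. We have nothing to add to the second.

The overall plan is due to Nies and Stephan. Take a martingale $M$ that
dominates the polynomial time martingales. By the hypothesis, a
randomised polynomial time algorithm can tell on which next bit $M$ does
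not gain. So a bit of $Z$ that was chosen to defeat $M$ becomes
predictable once we move it behind a block of $Z$ that can serve as the
coin tosses, or \emph{seed}, of this algorithm.

In \cite{NS}, the only earlier proof known to us, the seeds come from a
second sequence $B$, which is random for an exponential time bound and
fills the even positions of $Z$. This calls for a decomposition of
martingales into even and odd parts, a simulation that turns bets on $Z$
into bets on $B$, and a further martingale showing that almost all seeds
taken from $B$ are good. The permutation then has to interleave the two
halves of $Z$ at different rates.

We do without $B$. Instead we add to $M$ the expected number of bad
seeds, and let $Z$ follow the non-ascending path of the sum. The sum
starts below $1$, so it stays below $1$. This one inequality says both
that $Z$ is random and that no seed is bad. Outside the seeds the added
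term does not bet, so there the bits of $Z$ are still chosen by $M$
alone. One transposition per seed now makes infinitely many bits
predictable.

The tools are well known. Diagonalising along a non-ascending path is
Schnorr's method; see \cite[Section 7.4]{Nies:book}. Avoiding bad events
by keeping the sum of their conditional probabilities below $1$ is the
method of Erd\H{o}s and Selfridge \cite{ES}. Such sums also underlie
Lutz's resource-bounded Borel--Cantelli lemma \cite{Lutz}, and the
martingale that bets on bad seeds in \cite{NS} is of a similar kind.
Using the bits of a random sequence as seeds for $\BPP$ goes back to
Bennett and Gill \cite{BG}. Lemma~\ref{lem:univ} is a variant of the
usual construction of a universal martingale; see \cite{AM}, or
Nandakumar, Akhil~S and Tiwari \cite[Section 4.2]{NAT} for a recent
account. The proof in \cite{NS} needs such a martingale too, and
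sketches its construction. We give the details.

\section{Preliminaries}
\noindent
Subsets of $\nat$ are identified with bit sequences, and positions are
written in unary. Thus $Z \in \TIME(t)$ means that $Z(n)$ is computable
in $O(t(n))$ steps. We write $\lambda$ for the empty string, $Z \uhr n$
for the first $n$ bits of $Z$, and $Z \uhr I$ for the string of bits of
$Z$ in an interval $I$. A function $h$ \emph{dominates all polynomials}
if for each polynomial $q$ we have $h(n) \ge q(n)$ for almost all $n$.

\begin{definition}
A \emph{martingale} is a function $M \colon \{0,1\}^* \to [0,\infty)$
with $M(x0) + M(x1) = 2M(x)$ for all $x$. It \emph{bets at position $n$}
if $M(x0) \neq M(x1)$ for some $x$ of length $n$. A \emph{polynomial
time martingale} has positive rational values, which can be computed in
polynomial time as fractions in binary. A sequence $Z$ is
\emph{polynomial time random} if $\sup_n N(Z \uhr n) < \infty$ for every
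polynomial time martingale $N$.
\end{definition}

\noindent
We need two textbook facts about $\BPP$ \cite[Ch.\ 7]{AB}. Both hold
because a majority vote over $O(n)$ runs brings the error probability
down to $4^{-n}$.
\begin{enumerate}
\item[(F1)] If $A$ is computable in polynomial time with an oracle in
$\BPP$, then $A \in \BPP$. (Take a union bound over the queries.)
\item[(F2)] For each $A \in \BPP$ there are a polynomial time function
$R$ and a polynomial $p$ with $p(n) > n$, such that for every $n$ at
most a fraction $2^{-n}$ of the strings $y \in \{0,1\}^{p(n)}$ are
\emph{bad for $n$}. Here $y$ is bad for $n$ if $R(x,y) \neq A(x)$ for
some $x$ of length $n$. (Take a union bound over the $2^n$ inputs, as in
Adleman \cite{Adleman}.)
\end{enumerate}

\begin{lemma} \label{lem:univ}
Let $h$ be time constructible and dominate all polynomials. There is a
rational-valued martingale $M$ with $M(\lambda) = 1/2$, computable in
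polynomial time with an oracle $U \in \TIME(h)$, such that every
polynomial time martingale is bounded by a constant multiple of $M$.
\end{lemma}

\begin{proof}
Fix a universal machine that simulates each machine with polynomial
slowdown. Put $z = 1^e0v$ into $U$ if the simulation of the $e$-th
machine on input $v$ accepts within $h(|z|)$ steps of the universal
machine. Then $U \in \TIME(h)$, and for each $C \in \P$ there is
$e \ge 1$ with $U(1^e0v) = C(v)$ for almost all $v$.

For $x$ of length $n$, read the bits $U(1^e01^i0x)$, $i = 0, \dots, n$,
as the sign and the $n$ binary places of a number $s_e(x) \in (-1,1)$.
Let $M_e$ be the martingale that has value $1$ on the strings of length
at most $e$, and for $|x| \ge e$ satisfies
\[ M_e(xb) = \bigl(1 + (-1)^b s_e(x)\bigr)\, M_e(x). \]
Let $M = \sum_{e \ge 1} 2^{-e-1} M_e$. On a string of length $n$ the
terms with $e > n$ add up to $2^{-n-1}$, so $M$ is computable in
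polynomial time with oracle $U$.

Given a polynomial time martingale $N$, write
$N(xb) = (1 + (-1)^b s(x))\, N(x)$. Then $s(x) \in (-1,1)$ is a rational
computable in polynomial time. Hence there is $e$ such that, for all $x$
of sufficiently large length $n$, the number $s_e(x)$ is $s(x)$ rounded
towards zero to $n$ binary places. Rounding does not enlarge a loss, and
it reduces a winning factor $1 + |s(x)|$ by at most $2^{-n}$. So for
these $x$,
\[ \frac{M_e(xb)}{M_e(x)} \ \ge\ (1 - 2^{-n})\, \frac{N(xb)}{N(x)}. \]
Since $M_e$ is positive and $\prod_{n \ge 1} (1 - 2^{-n}) > 0$, the
ratio $N/M_e$ is bounded. Therefore so is $N/M$.
\end{proof}

\section{If $\BPP$ Contains a Superpolynomial Time Class Then Swapping
Bits Can Destroy Randomness}

\noindent
Following \cite{NS}, we call a permutation $S$ \emph{fully polynomial
time computable} if $S$ and $S^{-1}$ can be computed in polynomial time
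on unary inputs.

\begin{theorem}[Nies and Stephan] \label{thm:main}
Let $h$ be a time constructible function dominating all polynomials, and
assume $\TIME(h) \subseteq \BPP$. Then for some polynomial time random
$Z \in \TIME(2^{3n})$ and some fully polynomial time computable
permutation $S$, the sequence $Z \circ S$ fails to be polynomial time
random.
\end{theorem}

\begin{proof}
Replace $h$ by its minimum with $n^{\lceil \log n \rceil}$, which
preserves the hypotheses. Take $M$ from Lemma~\ref{lem:univ} and let
\[ A = \{ x : M(x1) < M(x0) \}. \]
Then $M$ and $A$ are computable in time $2^{(\log n)^{O(1)}}$, and
$A \in \BPP$ by (F1). Take $R$ and $p$ for $A$ as in (F2), and put
\[ n_0 = 2, \qquad n_{k+1} = 2p(n_k), \qquad
   I_k = [\,p(n_k),\, n_{k+1}). \]
The interval $I_k$ has length $p(n_k)$ and lies strictly between $n_k$
and $n_{k+1}$. It will hold the $k$-th seed.

\medskip \noindent \emph{The sequence.}
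Let $E_k(w)$ be the probability that $X \uhr I_k$ is bad for $n_k$,
where $X$ is a uniformly random sequence extending the string $w$. Then
$E_k$ is a martingale that bets only at positions in $I_k$, and
$E_k(\lambda) \le 2^{-n_k}$. Hence
\[ L = M + \sum_k E_k \]
is a martingale with $L(\lambda) \le 1/2 + \sum_k 2^{-n_k} < 1$. Define
$Z$ by recursion: given $w = Z \uhr i$, let $Z(i) = 1$ if
$L(w1) < L(w0)$, and $Z(i) = 0$ otherwise. Then $L$ never increases
along $Z$, so
\begin{equation} \label{eq:bound}
  L(Z \uhr i) < 1 \quad \text{for all } i.
\end{equation}
In particular $M$ is bounded along $Z$, and so $Z$ is polynomial time
random.

The value $E_k(Z \uhr n_{k+1})$ is $1$ if the seed $Z \uhr I_k$ is bad
for $n_k$. By \eqref{eq:bound}, this never happens. Moreover, no $E_j$
bets at position $n_k$, so $M$ alone determines the bit $Z(n_k)$.
Together these two observations give
\begin{equation} \label{eq:predict}
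  Z(n_k) = A(Z \uhr n_k) = R(Z \uhr n_k,\, Z \uhr I_k)
  \quad \text{for all } k.
\end{equation}

\medskip \noindent \emph{The permutation.}
Let $S$ swap $n_k$ with $r_k = n_{k+1} - 1$ for each $k$, and fix all
other positions. These pairs are disjoint, so $S = S^{-1}$. To compute
$S(i)$ in polynomial time, list $n_0, n_1, \dots$ until a term exceeds
$i$. If the $k$-th seed is $y_1 \dots y_m$, the positions from $n_k$ to
$r_k$ look as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|c|c|c|c|}
\cline{2-5}
Z\ & Z(n_k) & \quad\cdots\quad & y_1 \dots y_{m-1} & y_m \\
\cline{2-5}
Z \circ S\ & y_m & \quad\cdots\quad & y_1 \dots y_{m-1} & Z(n_k) \\
\cline{2-5}
\end{array}
\]
The first $r_k$ bits of $Z \circ S$ contain, at places given by $S$, all
the bits of $Z \uhr n_{k+1}$ except $Z(n_k)$. By \eqref{eq:predict} we
can compute from them in polynomial time the next bit of $Z \circ S$,
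which is $Z(n_k)$. Consider the polynomial time martingale that stakes
half of its capital on this prediction at each position $r_k$, and does
not bet elsewhere. Along $Z \circ S$ every bet multiplies its capital by
$3/2$. So $Z \circ S$ is not polynomial time random.

\medskip \noindent \emph{The time bound.}
To find $Z(i)$ from $w = Z \uhr i$ we need only the difference
$L(w1) - L(w0)$. The only terms that contribute to it are $M$ and, if
$i \in I_k$, the single term $E_k$. In that case $n_k < p(n_k) \le i$,
and we can evaluate $E_k$ by comparing $R(x,y)$ with $A(x)$ for all
$2^{n_k + p(n_k)} \le 4^i$ pairs $(x,y)$. Thus $Z(0), \dots, Z(n)$ can
be computed in time $2^{2n + o(n)}$, and $Z \in \TIME(2^{3n})$.
\end{proof}

\begin{remark}
For any $\varepsilon > 0$ the same proof yields
$Z \in \TIME(2^{n^\varepsilon})$. Choose an integer
$d > 1/\varepsilon$ and place the seeds further out, by letting
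$n_{k+1} = p(n_k)^d + p(n_k)$ and $I_k = [\,p(n_k)^d,\, n_{k+1})$. At a
position $i \in I_k$ there are now at most $4^{i^{1/d}}$ pairs $(x,y)$
to inspect. Nothing else changes.
\end{remark}

\noindent
We close with a question. The hypothesis of Theorem~\ref{thm:main} was
used only to put the one language $A$ into $\BPP$. Does
$\P \neq \BPP$ already imply that polynomial time randomness is not
closed under fully polynomial time computable permutations?

\end{document}
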